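\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\title{A Sharp Macaulay Theorem for Ranked Meet Semi-Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\maketitle
\begin{abstract}
We prove a shadow inequality that holds in every ranked meet semi-lattice, and more generally in every ranked poset in which two elements with a common lower cover have a meet. The bound is that of Kruskal and Katona plus one term for each element of the shadow, and it is sharp for all values of these terms. It follows that such a poset satisfies Macaulay's inequalities hereditarily if and only if no cover relation extends upwards to two three-element intervals. This replaces the parallelogram property of Nevo \cite{N} by a necessary and sufficient condition, and carries the theorems of Nevo and Wegner \cite{W} beyond semi-lattices.

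We show by example that the assumption on meets cannot be confined to a bounded number of ranks. We also attach graded modules to the posets in question, and prove the inequalities for all their graded quotients.
\end{abstract}

\section{Introduction}\label{Intro}
We begin with the classical theorems on face numbers. For integers $k,n>0$ write
$$n=\binom{n_k}{k}+\binom{n_{k-1}}{k-1}+\dots+\binom{n_i}{i},\qquad n_k>\dots>n_i\geq i\geq 1,$$
which can be done in exactly one way, and put
$$n^{(k)}=\binom{n_k}{k+1}+\binom{n_{k-1}}{k}+\dots+\binom{n_i}{i+1},\qquad 0^{(k)}=0.$$
Finite sets of positive integers of equal size are ordered colexicographically.

\begin{thm}[Sch\"utzenberger-Kruskal-Katona, see \cite{Bol}]\label{KKthm}
Given $n$ sets of size $k$, at most $n^{(k)}$ sets of size $k+1$ have all their $k$-subsets among the given ones. If the given sets are the first $n$ sets of size $k$, then the sets with this property are exactly the first $n^{(k)}$ sets of size $k+1$.
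\end{thm}
Accordingly, the $f$-vectors of simplicial complexes are the sequences of non-negative integers $(1,f_0,f_1,\dots)$ with
\begin{equation}\label{KK}
f_k\leq f_{k-1}^{(k)}\quad\text{for all }k\geq 1.
\end{equation}

Throughout, a \emph{ranked poset} $P$ has a minimum $\hat0$ of rank $r(\hat0)=0$ and finitely many elements of each rank. The set of elements of rank $k$ is $P_k$, and $f_{k-1}=|P_k|$. We write $w\prec y$ if $y$ covers $w$. The \emph{shadow} $\partial X$ of $X\subseteq P_{k+1}$ consists of the elements covered by members of $X$. The set $P(x)=\{y:y\geq x\}$ is regarded as a ranked poset with minimum $x$, and order ideals are assumed non-empty. $P$ has the \emph{diamond property} if none of its intervals has exactly three elements.

\begin{thm}[Wegner \cite{W}]\label{Wthm}
The $f$-vector of a finite ranked meet semi-lattice with the diamond property satisfies (\ref{KK}).
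\end{thm}

A \emph{multicomplex} is an order ideal of monomials in finitely many variables, ordered by divisibility. By Pascal's rule, Macaulay's bound $\sum_j\binom{n_j+1}{j+1}$ equals $n^{(k)}+n$, so his theorem takes the following form.

\begin{thm}[Macaulay \cite{M}, see also \cite{St}]\label{Mthm}
The $f$-vectors of multicomplexes are the sequences of non-negative integers $(1,f_0,f_1,\dots)$ with
\begin{equation}\label{Mac}
f_k\leq f_{k-1}^{(k)}+f_{k-1}\quad\text{for all }k\geq 1.
\end{equation}
\end{thm}
In \cite{N}, (\ref{KK}) and (\ref{Mac}) appear in the equivalent forms $\partial_k(f_k)\leq f_{k-1}$ and $\partial^k(f_k)\leq f_{k-1}$.

Nevo extended (\ref{Mac}) to posets with the \emph{parallelogram property}. This property concerns the maximal sequences $x_0\prec x_1\prec\cdots$ in which every interval $[x_0,x_i]$ is a chain. It requires that if $i\geq1$ and $y>x_i$ is not above $x_{i+1}$ (or the sequence ends at $x_i$), then some element covered by $y$ lies above $x_{i-1}$ and not above $x_i$. Remark (1) in Section \ref{Shadow} comments on this formulation.

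\begin{thm}[Nevo {\cite[Theorem 1.6]{N}}]\label{Nthm}
The $f$-vector of a ranked meet semi-lattice with the parallelogram property satisfies (\ref{Mac}).
\end{thm}
We know of no later result that covers a wider class of posets. Our main theorem dispenses with the parallelogram property, and needs only some of the meets.

\begin{de}[Sibling property]
A ranked poset has the \emph{sibling property} if any two elements that cover a common element have a meet. Equivalently:

$(*)$ If $y\neq y'$ both cover $w$, and $z\leq y,y'$, then $z\leq w$.
\end{de}
Thus if $z\nleq w$, at most one element covering $w$ lies above $z$. Every ranked meet semi-lattice has this property.

\begin{de}[Branching]
For $w\neq\hat0$ let
$$b(w)=\max_{u<w}\ \bigl|\{y:\ w\prec y\text{ and the interval }[u,y]\text{ has exactly one atom}\}\bigr|.$$
Let $t(P)$ be the supremum, over all covers $u\prec w$, of the number of elements $y$ with $[u,y]=\{u,w,y\}$. A \emph{fork} consists of a cover $u\prec w$ together with two such elements $y\neq y'$.
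\end{de}
So $t(P)=0$ is the diamond property, and $t(P)\leq1$ means that $P$ has no fork.

\begin{thm}\label{MAIN}
Let $P$ be a ranked poset with the sibling property. Let $k\geq1$, $X\subseteq P_{k+1}$ and $\partial X\subseteq Y\subseteq P_k$. Then
\begin{equation}\label{main}
|X|\leq |Y|^{(k)}+\sum_{w\in Y}b(w).
\end{equation}
For every choice of $k$, of $|Y|$ and of the numbers $b(w)$, equality is attained in some meet semi-lattice.
\end{thm}

From this we obtain the exact range of validity of (\ref{KK}) and (\ref{Mac}), in terms of intervals of length two.

\begin{thm}\label{CHAR}
Let $P$ be a ranked poset with the sibling property.

(a) $P$ has no fork iff every order ideal of every $P(x)$ satisfies (\ref{Mac}).

(b) $P$ has the diamond property iff every order ideal of every $P(x)$ satisfies (\ref{KK}).

(c) If $t\geq1$ and $t(P)\leq t$, then $f_k\leq f_{k-1}^{(k)}+(1+(t-1)k)f_{k-1}$ for all $k\geq1$.
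\end{thm}
The parallelogram property excludes forks: take $x_0,x_1,x_2$ to be $u,w,y'$ and $i=1$. Hence (a) contains Theorem \ref{Nthm}, while (b) contains Theorem \ref{Wthm}. Both inclusions are strict, by Examples R and G below.

One would like the remaining hypothesis to be local too, asking only that no two elements cover two common elements. This is the case $\ell=1$ of the condition in the next theorem, and it does not suffice.

\begin{thm}\label{COUNTER}
For every $\ell\geq1$ there are finite ranked posets $P$ and $P'$, both satisfying $(*)$ whenever $r(y)-r(z)\leq\ell$, such that $P$ has the diamond property and violates (\ref{KK}), while $P'$ has no fork and violates (\ref{Mac}).
\end{thm}

Theorems \ref{MAIN} and \ref{CHAR} are proved in Section \ref{Shadow}, and Theorem \ref{COUNTER} in Section \ref{Local}. Nevo \cite[Problem 3.6]{N} asked for algebraic objects, and for shifting operations, behind Theorems \ref{Wthm} and \ref{Nthm}. In Section \ref{Modules} we supply such objects in the form of graded modules. We do not obtain a shifting operation.

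\section{Shadow inequalities}\label{Shadow}
Following Wegner, we split $P$ into the elements above an atom and the rest. \'Abrego, Fern\'andez-Merchant and Llano \cite{AFL} prove Theorem \ref{Mthm} by a similar splitting, whereas Nevo splits along a whole chain and applies an inequality of Bj\"orner and Vre\'cica \cite{BV}. The new ingredient is Lemma \ref{division}, a substitute for division by a variable.

The only numerical fact we need is a form of the inequality of Eckhoff and Wegner \cite{EW}. Put $0^{(0)}=0$ and $1^{(0)}=\infty$.

\begin{lem}\label{num}
Let $k\geq1$ and $p,q\geq0$, with $q\leq1$ if $k=1$. Then
$$p^{(k)}+\min\{p,q^{(k-1)}\}\leq(p+q)^{(k)}.$$
\end{lem}
\emph{Proof}: For $k=1$ this follows from $\binom p2+p=\binom{p+1}2$. Let $k\geq2$ and $s=\min\{p,q^{(k-1)}\}$. Let $A$ consist of the first $p$ sets of size $k$, and $B$ of the first $q$ sets of size $k-1$. By Theorem \ref{KKthm}, the first $s$ sets of size $k$ belong to $A$ and have their shadow in $B$. Adjoin the new point $0$ to each of them. Together with the first $p^{(k)}$ sets of size $k+1$, this gives $p^{(k)}+s$ sets whose shadow lies in $A\cup\{S\cup\{0\}:S\in B\}$. The last family has $p+q$ members, so Theorem \ref{KKthm} gives the claim. $\square$

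\begin{lem}\label{division}
Let $P$ have the sibling property and let $a$ be an atom. There is a map $\phi:P(a)\to P$ with $\phi(y)\prec y$ for all $y$, such that
$$|\phi^{-1}(w)|\leq1\ \text{ for }w\notin P(a),\qquad|\phi^{-1}(w)|\leq b(w)\ \text{ for }w\in P(a).$$
\end{lem}
\emph{Proof}: List the elements of $D=P\setminus P(a)$ by increasing rank, breaking ties arbitrarily. For $y\in P$ let $u(y)$ be the last element of $D$ that lies in $[\hat0,y]$.

Let $y\in P(a)$, so that $u(y)<y$. Every element of $[u(y),y]$ other than $u(y)$ lies above $a$. By $(*)$, at most one element covering $u(y)$ lies above $a$. Hence $[u(y),y]$ has exactly one atom. Let $\phi(y)$ be any element of this interval covered by $y$. Since $u(y)\leq\phi(y)\leq y$, we have $u(\phi(y))=u(y)$.

If $w\in D$, then by $(*)$ at most one element of $P(a)$ covers $w$. If $w\in P(a)$, then $u(w)<w$. Every $y\in\phi^{-1}(w)$ covers $w$, and the interval $[u(w),y]=[u(y),y]$ has exactly one atom. There are at most $b(w)$ such $y$. $\square$

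\medskip
\emph{Proof of Theorem \ref{MAIN}}: Passing to an order ideal or to some $P(x)$ preserves $(*)$ and does not increase any $b(w)$. So we may assume that $P$ is finite, and use induction on $|P|$, for all $k$ at once. Write $b(Y)=\sum_{w\in Y}b(w)$.

Assume $X\neq\emptyset$ and choose an atom $a$. Let $X_1,Y_1$ be the parts of $X,Y$ in $P(a)$, and let $X_0,Y_0$ be their parts in the order ideal $D=P\setminus P(a)$. Put $p=|Y_0|$ and $q=|Y_1|$. Both $D$ and $P(a)$ are smaller than $P$. The induction hypothesis gives
\begin{equation}\label{two}
|X_0|\leq p^{(k)}+b(Y_0),\qquad|X_1|\leq q^{(k-1)}+b(Y_1).
\end{equation}
For $k=1$ the second inequality holds by our convention, because $Y_1\subseteq\{a\}$, and $X_1$ is empty if $Y_1$ is. The map of Lemma \ref{division} sends $X_1$ into $Y$, whence
\begin{equation}\label{third}
|X_1|\leq p+b(Y_1).
\end{equation}
By (\ref{two}), (\ref{third}) and Lemma \ref{num},
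$$|X|\leq p^{(k)}+\min\{p,q^{(k-1)}\}+b(Y)\leq|Y|^{(k)}+b(Y).$$

For sharpness, let $k,n\geq1$ and $b_1,\dots,b_n\geq0$ be given. Take the simplicial complex generated by the first $n$ sets $w_1,\dots,w_n$ of size $k$ and the first $n^{(k)}$ sets of size $k+1$. For each $i$ add $b_i$ new maximal elements that cover only $w_i$. The result is a ranked meet semi-lattice with $|P_k|=n$ and $|P_{k+1}|=n^{(k)}+\sum b_i$. Intervals between faces are Boolean, so only the new elements count towards $b(w_i)$. Taking $u\prec w_i$ shows that $b(w_i)=b_i$. $\square$

\begin{lem}\label{bt}
Let $P$ have the sibling property and $t(P)\leq t$. If $t=0$ then $b(w)=0$, and if $t\geq1$ then $b(w)\leq1+(t-1)r(w)$, for all $w\neq\hat0$.
\end{lem}
\emph{Proof}: Fix $u<w$. We may assume that $[u,w]$ has exactly one atom, as otherwise $u$ contributes nothing to $b(w)$. Choose a chain $u=u_0\prec u_1\prec\dots\prec u_j=w$. Let $T$ be the set of all $z\geq u$ such that $[u,z]$ has no atom other than $u_1$. It is an order ideal of $P(u)$ containing this chain. Let $d_i$ be the number of elements of $T$ covering $u_i$. Then $d_0=1$, and $d_j$ is the number we have to bound.

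Let $i\geq1$ and let $y\in T$ cover $u_i$. For at most $t$ such $y$ the interval $[u_{i-1},y]$ has three elements. Every other $y$ lies above one of the $d_{i-1}-1$ elements $v\in T\setminus\{u_i\}$ covering $u_{i-1}$. By $(*)$, each $v$ serves at most one $y$. Hence $d_i\leq d_{i-1}+t-1$, and $d_j\leq1+(t-1)j$. As $1\leq j\leq r(w)$, both assertions follow. $\square$

\medskip
\emph{Proof of Theorem \ref{CHAR}}: Passing to an order ideal of some $P(x)$ does not increase $t(P)$. So (c), and the forward implications in (a) and (b), follow from Theorem \ref{MAIN} and Lemma \ref{bt}. Conversely, a fork $\{u,w,y,y'\}$ is an order ideal of $P(u)$ with $f$-vector $(1,1,2)$, which violates (\ref{Mac}). A three-element interval $[u,y]$ is an order ideal of $P(u)$ with $f$-vector $(1,1,1)$, which violates (\ref{KK}). $\square$

\medskip
\textbf{Example R}: Let $L$ be a finite ranked meet semi-lattice with the diamond property. On top of each $l\in L$ attach a ray $l\prec l_1\prec l_2\prec\cdots$ of new elements, of any length from zero to infinity. The result is a ranked meet semi-lattice. The top of a three-element interval must be new, and each element is covered by at most one new element. So there is no fork, and (\ref{Mac}) holds. However, the parallelogram property fails as soon as some $l$ of rank at least $2$ has a non-empty ray: take $x_0=\hat0$, an atom $x_1<l$, $i=1$ and $y=l_1$.

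\medskip
\textbf{Example G}: Let $G$ be a non-trivial finite abelian group and $n\geq4$. Consider the functions $A\to G$, where $A\subseteq\{1,\dots,n\}$ and $|A|\geq2$, up to an additive constant. Order them by restriction and add $\hat0$; this is a subposet of a Dowling lattice. Intervals that avoid $\hat0$ are Boolean, and each element of rank $2$ covers three atoms, so the diamond property holds.

To check $(*)$, let two elements cover one with domain $A$, and choose representatives that agree on $A$. If their domains differ, every common restriction has its domain in $A$. If both domains are $A\cup\{i\}$, the functions differ only at $i$, and the same conclusion holds. So Theorem \ref{CHAR}(b) applies. The poset is not a semi-lattice, since for $\gamma\neq0$ the functions $(0,0,0,0)$ and $(0,0,\gamma,\gamma)$ have two maximal common lower bounds.

\medskip
\textbf{Remarks}: (1) In Definition 1.5 of the arXiv version of \cite{N}, the chains $x_0\prec x_1\prec\cdots$ are cut off below the rank of $y$. Read to the letter, that definition admits the four-element fork itself, which violates (\ref{Mac}). We have therefore stated it without the cut-off. The comparison with our result does not depend on this choice. The induction in \cite{N} bounds shadows of arbitrary subsets of the ranks of all the $P(x)$, so by Theorem \ref{CHAR}(a) it can apply only to posets without forks.

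(2) Face posets of regular CW-complexes have the diamond property. So a finite regular CW-complex satisfies (\ref{KK}) provided that any two closed cells with a common facet meet only in that facet. No condition on other pairs of cells is needed.

\section{Local meets do not suffice}\label{Local}
We take a convex part of a Boolean lattice and divide it by a large group of translations. This keeps the local structure and the ratios between ranks, but makes each rank much smaller.

\medskip
\emph{Proof of Theorem \ref{COUNTER}}: Let $d=\ell+2$, let $p$ be a large prime, and put $V=\mathbb F_p^d$ and $N=p^d$. Call $A\subseteq V$ \emph{admissible} if it affinely spans $V$ and contains no affine line. A set that lies between two admissible sets is admissible. Every admissible set contains an affine basis, which is admissible and has $d+1$ points. We claim that
\begin{equation}\label{move}
|(A+h)\setminus A|\geq d\qquad\text{for all admissible $A$ and all }h\in V\setminus\{0\}.
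\end{equation}
Indeed, the image of $A$ affinely spans $V/\langle h\rangle$, so $A$ meets at least $d$ lines of direction $h$. Translation by $h$ permutes each of these lines cyclically, and none of them is contained in $A$. So each contains a point $v\in A$ with $v+h\notin A$.

Let $P$ consist of $\hat0$ and the translation classes $[A]$ of admissible sets, with $[A]\leq[B]$ iff $B$ contains a translate of $A$. This is a ranked poset with $r([A])=|A|-d$. By (\ref{move}), each class has $N$ members, and two admissible sets that differ by the exchange of one point lie in different classes.

\emph{The diamond property.} Let $A\subset C$ be admissible with $|C\setminus A|=2$. The two sets strictly between them give two different elements between $[A]$ and $[C]$. Next let $[C]$ have rank $2$, so that $C$ is an affine basis with one further point. That point can be exchanged for some point of the basis, so $[C]$ covers at least two atoms.

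\emph{Condition $(*)$ for $r(y)-r(z)\leq\ell$.} The cases $w=\hat0$ and $z=\hat0$ are trivial. Otherwise write $w=[A]$, $y=[B]$ and $y'=[B']$ with $A\subset B$ and $A\subset B'$, so that $B\cap B'=A$. Write $z=[Z]$ with $Z\subseteq B$ and $Z+h\subseteq B'$. Then
$$|(Z+h)\setminus Z|\leq|B'\setminus B|+|B\setminus Z|\leq1+\ell<d.$$
By (\ref{move}) we have $h=0$. Hence $Z\subseteq A$, that is, $z\leq w$.

\emph{The $f$-vector.} Put $j=(N+1)/2$, $s=j-d$ and $M=\binom Nj=\binom N{j-1}$. Every $j$-subset of $V$ spans, since $j>N/p$. There are at most $N^2$ lines, and each lies in a proportion at most $(j/N)^p\leq(2/3)^p$ of the $j$-subsets. So for large $p$ the proportion of $j$-subsets that are not admissible is less than $1/s$. Therefore
\begin{equation}\label{count}
\frac{s-1}{s}\cdot\frac MN<|P_s|\leq\frac MN,\qquad|P_{s-1}|\leq\frac MN.
\end{equation}
As $2s-2=N-2d-1$, Stirling's formula gives $\binom{2s-2}{s}/M\to2^{-2d-1}$ as $p\to\infty$. Hence $|P_s|\leq\binom{2s-2}s$ for large $p$.

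Let $F$ consist of the first $|P_s|$ sets of size $s$. They are subsets of $\{1,\dots,2s-2\}$, so each member of $\partial F$ lies in at most $s-1$ of them. By double counting and (\ref{count}),
$$|\partial F|\geq\frac s{s-1}|P_s|>|P_{s-1}|.$$
If $|P_s|\leq|P_{s-1}|^{(s-1)}$, then Theorem \ref{KKthm} would give $|\partial F|\leq|P_{s-1}|$. So $P$ violates (\ref{KK}) at $k=s-1$.

To obtain $P'$, add for each $w\in P_{s-1}$ one new maximal element covering only $w$. As in Example R, there is no fork. Condition $(*)$ is trivial when $y$ or $y'$ is new. Finally,
$$|P'_s|=|P_s|+|P_{s-1}|>|P'_{s-1}|^{(s-1)}+|P'_{s-1}|.\quad\square$$

\section{Face modules}\label{Modules}
Let $K$ be a field. For $Q\subseteq P$ let $KQ$ be the vector space with basis $Q$, graded by rank.

\begin{de}
A \emph{multiplication system} on a ranked poset $P$ is a set $\Theta$ of linear operators on $KP$ such that:

(i) each $\theta\in\Theta$ maps each $w\in P$ into the span of the elements covering $w$;

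(ii) for each cover $x\prec a$, some $\theta\in\Theta$ maps $KP(x)$ onto $KP(a)$.

The system is \emph{square free} if $\theta$ in (ii) can always be chosen to vanish on $KP(a)$.
\end{de}
Such a system makes $KP$ a graded module over the free algebra $K\langle\Theta\rangle$, with graded dimensions $f(P)$. By (i), each $KP(x)$ is a submodule. In (ii), $\theta x$ is a non-zero multiple of $a$, so $KP(x)$ is generated by $x$. For a graded quotient $M$ of $KP(x)$, let $f_{k-1}(M)$ be its dimension in degree $r(x)+k$.

\begin{thm}\label{ALG}
(a) Given a multiplication system on $P$, every graded quotient of every $KP(x)$ satisfies (\ref{Mac}). If the system is square free, every such quotient satisfies (\ref{KK}).

(b) A ranked poset with the sibling property has a multiplication system iff it has no fork. It has a square free one iff it has the diamond property.
\end{thm}
\emph{Proof}: (a) Put $e=0$ in the square free case and $e=1$ otherwise. By truncation we may assume that the quotient $M$ is finite dimensional, and we use induction on $\dim M$. If $M$ vanishes in degree $r(x)+1$, it vanishes in all higher degrees and there is nothing to prove. Otherwise choose $a\succ x$ with non-zero image in $M$. Let $M'$ be the image of $KP(a)$, and let $M''=M/M'$. Both have smaller dimension than $M$.

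Fix $k\geq1$. Let $p,q$ be the dimensions of $M'',M'$ in degree $r(x)+k$, and let $p_+,q_+$ be their dimensions in the next degree. Induction gives $p_+\leq p^{(k)}+ep$ and $q_+\leq q^{(k-1)}+eq$; the latter is vacuous for $k=1$, where $q=1$. The operator in (ii) maps $M$ onto $M'$, and vanishes on $M'$ if $e=0$. Hence $q_+\leq p+eq$. Lemma \ref{num} now yields $p_++q_+\leq(p+q)^{(k)}+e(p+q)$.

(b) If $Q$ is an order ideal of $P(x)$, then $P(x)\setminus Q$ spans a submodule. So necessity follows from (a) and Theorem \ref{CHAR}. Conversely, let $P$ have no fork and let $x\prec a$. Apply Lemma \ref{division} in $P(x)$. By Lemma \ref{bt}, the map $\phi:P(a)\to P(x)$ is injective, and under the diamond property its image avoids $P(a)$. Let $\theta$ send $\phi(y)$ to $y$, and all other elements of $P$ to $0$. One such operator for each cover gives the required system. $\square$

\medskip
\textbf{Remarks}: (1) For a multicomplex the variables form a multiplication system. For the poset of all monomials, (a) is then Macaulay's theorem on Hilbert functions of standard graded algebras.

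(2) A meet semi-lattice with the diamond property has a canonical square free system. For an atom $c$, let $\theta_cw=c\vee w$ if this join exists and covers $w$, and $\theta_cw=0$ otherwise. To verify (ii), let $x\prec a$ and choose $c$ minimal with $c\leq a$ and $c\nleq x$. Then $c$ covers only $c\wedge x$, so it is an atom by the diamond property. As $a=c\vee x$, an element of $P(x)$ lies above $c$ iff it lies above $a$. So $\theta_c$ maps $KP(x)$ into $KP(a)$ and vanishes on $KP(a)$. Moreover $\theta_c\phi(y)=y$, with $\phi$ as in the proof of (b).

For geometric meet semi-lattices these operators commute. The module is then the graded M\"obius algebra (see \cite{HW} for lattices), which in characteristic $2$ is the ring $\bigwedge L$ of \cite{N}.

(3) Quotients of exterior algebras cannot replace these modules if one wants to keep the usual face rings on simplicial skeleta. The face lattice of a square has $f$-vector $(1,4,4,1)$. The exterior face ring of its boundary has the relations $e_1e_3=e_2e_4=0$, and these already kill everything in degree $3$.

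\medskip
Theorem \ref{MAIN} is sharp in terms of the numbers $b(w)$. In terms of $t(P)$ alone, we have the exact bound only for $t(P)\leq1$. For $t\geq2$, the construction in the proof of Theorem \ref{MAIN} attains $f_k=f_{k-1}^{(k)}+tf_{k-1}$. So Theorem \ref{CHAR}(c) is asymptotically sharp for fixed $k$ and $t$, as $n^{(k)}$ has order $n^{1+1/k}$. Its coefficient cannot simply be lowered to $t$: the rooted subtrees of the infinite binary tree form a lattice with $t(P)=2$ and $f$-vector $(1,1,2,5,14,\dots)$, and $5>2^{(2)}+2\cdot2$.

\begin{prob}
Let $t\geq2$. Among ranked meet semi-lattices with $t(P)\leq t$ and given $f_{k-1}$, is $f_k$ always maximized by an order ideal in the lattice of rooted subforests of a forest of complete $t$-ary trees?
\end{prob}

\end{document}
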